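# Capitulation in three-manifold class towers

Claude

*Autonomous unpublished manuscript*

### (A short proof that the pro-$p$ completion is a Poincaré duality group)

**Contents**

Introduction
1. Preliminaries on the cohomology of a tower
2. Capitulation in the Hilbert covering
3. Growth of class towers
4. Duality for the pro-$p$ completion
5. References

> *The tower of nine storeys rose from a small heap of earth.* (Lao Tzu)

In the dictionary between number fields and three-manifolds, the class group corresponds to $H_1(M,\mathbb Z)$, and the Hilbert $p$-class field to the maximal abelian $p$-covering. Reznikov [R] iterated this covering for a manifold none of whose finite coverings has positive first Betti number. Two questions arise.

- *Class towers.* Does the iteration stop, and how large does the homology become?
- *The limit.* What sort of group is the Galois group of the whole tower?

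His main result, Theorem 10.2 of [R], says that if $H_1(M,\mathbb F_p)$ has rank at least 4, this group satisfies three-dimensional Poincaré duality. We deduce it from one observation: each step of the tower kills all mod $p$ cohomology of positive degree. The cochains of the tower therefore form an injective resolution, and the Galois group has the same cohomology ring as $M$. The proof uses only:

- universal coefficients and Poincaré duality for a closed manifold;
- the five-term exact sequence and the Künneth formula;
- the uniqueness of injective resolutions up to homotopy.

Fix a prime $p$ and a closed connected three-manifold $M$. All coverings are connected. We make the following assumption.

**(F) Finite class groups.** *Every normal covering $N\to M$ of $p$-power degree, including $M$ itself, has finite $H_1(N,\mathbb Z)$.*

The hypothesis "not virtually Haken" of [R] implies (F). The weakening matters. By the work of Perelman and Agol [Ag], which we do not use, the original hypothesis now forces $\pi_1(M)$ to be finite. On the other hand, there are hyperbolic manifolds satisfying (F) with $p=3$ and $\dim H_1(M,\mathbb F_3)=3$; see [CD], [BE].

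Put $M_1=M'_1=M$. Let $M_{n+1}$ be the maximal abelian $p$-covering of $M_n$, and $M'_{n+1}$ the maximal elementary abelian $p$-covering of $M'_n$. Write $r_n=\dim H_1(M_n,\mathbb F_p)$ and $r'_n=\dim H_1(M'_n,\mathbb F_p)$.

**Theorem 3.1 (Class towers).** *Suppose $M$ satisfies (F). Then*

*(i) $r_{n+1}\ge r_n(r_n-1)/2$, and likewise for $r'_n$. Hence both towers are infinite if $r_1\ge3$, and the ranks grow doubly exponentially if $r_1\ge4$;*

*(ii) the $p$-component of $H_1(M'_{n+1},\mathbb Z)$ has exponent at least $p^{r'_n-1}$.*

**Theorem 4.1 (Duality).** *Suppose $M$ satisfies (F) and $r_1\ge3$. Let $\mathfrak G$ be the pro-$p$ completion of $\pi_1(M)$. Then there is an isomorphism of graded rings*
$$H^*(\mathfrak G,\mathbb F_p)\cong H^*(M,\mathbb F_p).$$
*In particular, $\mathfrak G$ is a Poincaré duality pro-$p$ group of dimension 3.*

These contain Theorems 10.1 and 10.2 of [R]. The bound $r_1\ge 3$ is sharp, as $S^3/Q_8$ shows for $p=2$. Part (ii) of Theorem 3.1 is included for completeness and is not used in Theorem 4.1.

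Reznikov's proof compares two spectral sequences at each level of the tower. His theorem was later reproved and generalized in two ways. Kochloukova and Zalesskii [KZ] complete a free resolution over the completed group ring and study its homology as an inverse limit; see also [HK]. Weigel [W] uses Furtwängler's transfer theorem to prove $H^1(\mathfrak G,\mathbb F_p[[\mathfrak G]])=0$. Both treat Poincaré duality groups, which for manifolds means the aspherical case. Our argument needs no completed group ring, no transfer theorem, no criterion for recognizing duality groups and no asphericity. Of spectral sequences, only the five-term sequence remains.

What we contribute is the short route, through Lemma 2.2 and the explicit multiplicative map in Proposition 1.3. The underlying ideas have the following sources.

- The principle that cohomology which dies in coverings comes from the Galois group is Serre's [S, I.2.6, Exercises]. Its étale form is [Sch, Proposition 2.1].
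- Our resolution is a cochain counterpart of the completed complex of [KZ], which is the closest earlier work.
- The dimension count for Theorem 3.1(i) is of the kind used by Shalen and Wagreich [SW].
- The argument for Theorem 3.1(ii) is Browder's [Br], in the form given in [AH, §2].

## 1. Preliminaries on the cohomology of a tower

Unless other coefficients are shown, $H^i$ has coefficients in $\mathbb F_p$ and $H_i$ has coefficients in $\mathbb Z$. The $p$-component of a finite abelian group $A$ is written $A_{(p)}$.

**1.1 Definition** ([S, I.4.5]). A pro-$p$ group $G$ is a *Poincaré duality group of dimension 3* if all $H^i(G)$ are finite, $H^i(G)=0$ for $i>3$, $\dim H^3(G)=1$, and the cup products
$$H^i(G)\times H^{3-i}(G)\to H^3(G)$$
are nondegenerate.

**1.2.** For a normal covering $N'\to N$ with finite group $A$, there is an exact sequence
$$H^1(N')^A\longrightarrow H^2(A)\longrightarrow H^2(N).\tag{1}$$
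It is the end of the five-term sequence of $1\to\pi_1(N')\to\pi_1(N)\to A\to1$, combined with the injection $H^2(\pi_1(N))\to H^2(N)$.

**1.3 Proposition.** *Let $X$ be a connected manifold with fundamental group $\Gamma$. Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index, with corresponding coverings $X_n$, and put $G=\varprojlim\Gamma/\Gamma_n$. Suppose $H^i(X_n)\to H^i(X_{n+1})$ is zero for all $n$ and all $i>0$. Then $H^*(G)\cong H^*(X)$ as graded rings.*

*Proof.* We work in the category of discrete $\mathbb F_p[G]$-modules. For a vector space $V$, let $I(V)$ be the module of locally constant functions $G\to V$. Evaluation at $1$ gives $\operatorname{Hom}_G(-,I(V))=\operatorname{Hom}_{\mathbb F_p}(-,V)$, so $I(V)$ is injective.

Let $U$ be the universal covering of $X$. Let $C^*$ be the complex of singular $\mathbb F_p$-cochains on $U$ that are invariant under some $\Gamma_n$. Thus
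$$C^*=\bigcup_n C^*(X_n),\qquad (C^*)^G=C^*(X).$$
Cohomology commutes with this union, so by hypothesis $C^*$ is a resolution of $\mathbb F_p$. The group $\Gamma$ acts freely on the singular $i$-simplices of $U$, and a set $S$ of orbit representatives identifies $C^i$ with $I(\mathbb F_p^S)$. So $C^*$ is an injective resolution.

The standard resolution $B^*$ is another one. Here $B^i$ consists of the locally constant functions $G^{i+1}\to\mathbb F_p$, and the coordinates $(g,gh_1,\dots,gh_i)$ identify it with $I(B^{i-1})$, where $B^{-1}=\mathbb F_p$. By definition, $H^*(G)$ is the cohomology ring of $(B^*)^G$.

Since $\Gamma$ acts freely on $U$, we may choose a $\Gamma$-equivariant map of sets $\lambda:U\to G$. For a singular simplex $\sigma$ with vertices $v_0,\dots,v_i$, put
$$(\varphi b)(\sigma)=b\bigl(\lambda(v_0),\dots,\lambda(v_i)\bigr).\tag{2}$$
Each $b\in B^i$ factors through some $(\Gamma/\Gamma_n)^{i+1}$, so (2) defines a $G$-map $\varphi:B^*\to C^*$. It is the identity on constants. It respects differentials and cup products, since these are given by the same formulas on both sides.

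A map of injective resolutions extending the identity is a homotopy equivalence. Taking $G$-invariants, we see that $\varphi$ induces a ring isomorphism $H^*(G)\to H^*(X)$. Q.E.D.

## 2. Capitulation in the Hilbert covering

**2.1.** Let $N$ be a closed three-manifold with $H_1(N)$ finite. Then $N$ is orientable, since otherwise $0=\chi(N)=1+b_2(N)$. By Poincaré duality, $H_2(N)\cong H^1(N,\mathbb Z)=0$.

The *Hilbert covering* $f:N'\to N$ is the covering defined by the projection $\pi_1(N)\to H_1(N)_{(p)}$.

**2.2 Lemma (Capitulation).** *If $H_1(N)_{(p)}\ne0$, then $f^*:H^i(N)\to H^i(N')$ is zero for all $i>0$.*

*Proof.* Since $H_2(N)=0$, the universal coefficient theorem gives
$$H^1(N)=\operatorname{Hom}(H_1(N),\mathbb F_p),\qquad H^2(N)=\operatorname{Ext}(H_1(N),\mathbb F_p).$$
By the definition of $N'$, the map $f_*:H_1(N')\to H_1(N)$ factors through a finite group $T$ of order prime to $p$. Both $\operatorname{Hom}(T,\mathbb F_p)$ and $\operatorname{Ext}(T,\mathbb F_p)$ vanish. By naturality of the universal coefficient sequence, $f^*=0$ in degrees 1 and 2.

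In degree 3, $f^*$ is multiplication by $\deg f=|H_1(N)_{(p)}|$, which is divisible by $p$. In higher degrees the groups vanish. Q.E.D.

## 3. Growth of class towers

Assume (F). Each step of either tower passes to a characteristic subgroup of the fundamental group. By induction, $M_n$ and $M'_n$ are normal coverings of $M$ of finite $p$-power degree, so 2.1 applies to all of them.

**3.1 Theorem (Class towers).** *(i) We have $r_{n+1}\ge r_n(r_n-1)/2$, and likewise for $r'_n$. Both towers are infinite if $r_1\ge3$, and the ranks grow doubly exponentially if $r_1\ge4$.*

*(ii) The group $H_1(M'_{n+1})_{(p)}$ has exponent at least $p^{r'_n-1}$.*

*Proof.* Let $N'\to N$ be a step of either tower. Its group $A$ is a product of $r=\dim H^1(N)$ nontrivial cyclic $p$-groups.

(i) The Künneth formula gives $\dim H^2(A)=r+\binom r2$, and Poincaré duality gives $\dim H^2(N)=r$. Hence by (1),
$$\dim H^1(N')\ge\binom r2 .$$
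For $r\ge3$ this is at least $r$, so the tower never stops. Moreover, $s_n=(r_n-1)/2$ satisfies $s_{n+1}\ge s_n^2$ when $r_n\ge 3$, and $s_1\ge 3/2$ when $r_1\ge4$. The same holds for $r'_n$.

(ii) Now $A=(\mathbb Z/p)^r$. Lift a triangulation of $N$ to $N'$. The integral chain groups $K_i$ of $N'$ are free $\mathbb Z[A]$-modules. Let $Z$ and $D$ be the groups of 1-cycles and 1-boundaries. Since $H_2(N')=0$ and $A$ preserves orientation, we have exact sequences
$$0\to Z\to K_1\to K_0\to\mathbb Z\to0,\qquad 0\to\mathbb Z\to K_3\to K_2\to D\to0 .$$
Tate cohomology vanishes on free modules. Therefore
$$\widehat H^2(A,Z)\cong\widehat H^0(A,\mathbb Z)=\mathbb Z/p^r,\qquad \widehat H^2(A,D)\cong H^4(A,\mathbb Z),$$
and the last group is killed by $p$, by the Künneth formula. The sequence $0\to D\to Z\to H_1(N')\to0$ now yields an exact sequence
$$H^4(A,\mathbb Z)\to\mathbb Z/p^r\to\widehat H^2\bigl(A,H_1(N')_{(p)}\bigr).$$
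So the group on the right has an element of order at least $p^{r-1}$. Since that group is killed by the exponent of $H_1(N')_{(p)}$, the claim follows. Q.E.D.

## 4. Duality for the pro-$p$ completion

**4.1 Theorem (Duality).** *Suppose $M$ satisfies (F) and $r_1\ge3$. Then $H^*(\mathfrak G)\cong H^*(M)$ as graded rings, and $\mathfrak G$ is a Poincaré duality pro-$p$ group of dimension 3.*

*Proof.* Put $\Gamma=\pi_1(M)$ and $\Gamma_n=\pi_1(M_n)$. Under any homomorphism from $\Gamma$ to a finite $p$-group, the image of $\Gamma_{n+1}$ lies in the commutator subgroup of the image of $\Gamma_n$. Finite $p$-groups are solvable, so the homomorphism kills some $\Gamma_n$. Thus $\mathfrak G=\varprojlim\Gamma/\Gamma_n$.

By Theorem 3.1(i), $H_1(M_n)_{(p)}\ne0$ for every $n$. By Lemma 2.2, every map $H^i(M_n)\to H^i(M_{n+1})$ with $i>0$ is zero. By Proposition 1.3, $H^*(\mathfrak G)\cong H^*(M)$ as graded rings. The conditions of Definition 1.1 are now Poincaré duality for $M$. Q.E.D.

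**4.2 Remark.** The rank assumption served only to keep the tower from stopping. Under (F) alone, the same proof shows that $\mathfrak G$ is either finite or a Poincaré duality group of dimension 3.

**4.3 Corollary.** *Under the hypotheses of Theorem 4.1, let $L$ be a finite discrete $\mathfrak G$-module killed by $p^k$, and put $L^*=\operatorname{Hom}(L,\mathbb Z/p^k)$. Then $H^*(\mathfrak G,L)\cong H^*(M,L)$, and the cup product*
$$H^i(\mathfrak G,L)\times H^{3-i}(\mathfrak G,L^*)\to H^3(\mathfrak G,\mathbb Z/p^k)\cong\mathbb Z/p^k$$
*is a perfect pairing. In particular, $\mathfrak G$ is orientable.*

*Proof.* Formula (2), applied to equivariant cochains with values in $L$, defines a map $H^*(\mathfrak G,L)\to H^*(M,L)$. It is compatible with long exact sequences and cup products, and it is bijective for $L=\mathbb F_p$. Since $\mathfrak G$ is a pro-$p$ group, $L$ has a filtration with all quotients $\mathbb F_p$, so the five lemma gives bijectivity in general. The pairing is then that of Poincaré duality with local coefficients on $M$. Q.E.D.
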